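# Spontaneous magnetization in two dimensions with nearest-neighbour interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct translation-invariant nearest-neighbour models on $\mathbb Z^2$ that spontaneously break a compact, continuous, on-site symmetry at positive temperature. They are classical $O(N)$ models and spin-$\frac12$ quantum Heisenberg ferromagnets whose exchange couplings depend on one additional countable variable per site. There are no hard constraints, the energy density is finite, and the pressure is the same for free and periodic boundary conditions. We prove long-range order and spontaneous magnetization, both stable under symmetric local perturbations. A variant of the classical model is ordered at every temperature. This answers a question of Lucas.

## 1. Introduction and results

### Previous work

The Mermin–Wagner theorem excludes spontaneous magnetization in two-dimensional short-range Heisenberg models, quantum [1] or classical [2]. It was extended to general smooth interactions in [3, 4]. Ioffe, Shlosman and Velenik [5] proved that, for any continuous finite-range interaction on a compact spin space, every Gibbs state is invariant under a compact connected Lie group of on-site symmetries.

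The known ways around the theorem each give up something substantial.

* Slowly decaying interactions can produce order [6], but they are not local.
* An XY model with a hard constraint has non-invariant Gibbs states [5]. Its interaction takes the value $+\infty$, and these states have zero magnetization.
* Hsin and Kobayashi [7] magnetize a Heisenberg chain by coupling it to bosons. Before the thermodynamic limit, they take a limit of the couplings in which the boson numbers diverge.
* Non-compact symmetries can break even in one dimension [8, 9]. In Lucas's model [9] the symmetry also fails to commute with translations.

Lucas asks whether an infinite local state space can break an ordinary on-site symmetry in violation of the Mermin–Wagner theorem. He writes that at first glance this "seems impossible", especially if the single-site marginal remains normalizable in the thermodynamic limit. We show that it is possible and needs no fine-tuning. To our knowledge, no such example was known.

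### Setting

Each site carries a spin $S_x$ and a *label* $a_x$ in a countable set $\mathcal A$, which may be regarded as a boson occupation number. The symmetry acts only on the spins. We treat two cases together.

* **Classical.** $G$ is a closed subgroup of $O(N)$, $\mathbf n$ is a unit vector, and $S_x$ lies in the orbit $\mathbb S=G\mathbf n$, equipped with its invariant probability measure. The main example is the sphere. Put $\Delta_{xy}=|S_x-S_y|^2$.
* **Quantum.** $G=SU(2)$, the site space is $\mathbb C^2\otimes\ell^2(\mathcal A)$, $S_x$ is the vector of Pauli matrices, and $\mathbf n=(0,0,1)$. Put $\Delta_{xy}=1-S_x\cdot S_y$ for $x\ne y$, and $\Delta_{xx}=0$.

In both cases $0\le\Delta_{xy}\le4$. Our Hamiltonians have the form

$$H=\sum_xV(a_x)+\sum_x\sum_{i=1,2}\Big[U_i(a_x,a_{x+e_i})+J_i(a_x,a_{x+e_i})\,\Delta_{x,x+e_i}\Big].\tag{1}$$

Call $H$ *confining* if $V,U_i,J_i$ take finite nonnegative values and $\sum_ae^{-\beta V(a)}<\infty$ for every $\beta>0$.

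A *$\rho$-perturbation* is a sum $W=\sum_xw_x$ of translates of a $G$-invariant observable supported in $[-\rho,\rho]^2$, with $\|w_x\|\le\rho$. Classically, $w_x$ is a continuous function. In the quantum case it is a self-adjoint operator, which need not commute with the labels. Ordinary exchange couplings of either sign are examples.

Write $\langle\cdot\rangle_L$ for the Gibbs state of $H+W$ on the torus $(\mathbb Z/L)^2$.

**Theorem 1.** *Fix either case, $\varepsilon\in(0,1)$ and an integer $\rho\ge1$. There is a confining Hamiltonian (1) such that the following hold for every $\beta\ge1$ and every $\rho$-perturbation $W$.*

**(a) Long-range order.** *For all $x\ne y$,*
$$\liminf_{L\to\infty}\langle S_x\cdot S_y\rangle_L\ge1-\varepsilon .$$
*Along an explicit sequence of sizes $L$, the bound $\langle S_x\cdot S_y\rangle_L\ge1-\varepsilon$ holds for all pairs of sites of the torus.*

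**(b) Spontaneous magnetization.** *The pressure $p(h)=\lim L^{-2}\log Z_L(h)$ of $H+W-h\sum_x\mathbf n\cdot S_x$ exists, is finite, and is the same for free and periodic boundary conditions. Moreover,*
$$p(h)\ge p(0)+(1-\varepsilon)\beta h\qquad(h\ge0).$$

**(c) Normalizability.** *The energy density $\langle H\rangle_L/L^2$ stays bounded as $L\to\infty$, so the single-site marginals are tight. In the classical case there is a translation-invariant DLR state with finite energy density and $\langle\mathbf n\cdot S_0\rangle\ge1-\varepsilon$.*

By convexity, (b) implies that the magnetization is at least $1-\varepsilon$ when $L\to\infty$ and then $h\downarrow0$. This is the quantity that vanishes in the Mermin–Wagner theorem.

**Theorem 2 (all temperatures).** *In the classical case, attach a variable $\phi\in\mathbb R^2$ to each site term and each bond term $\Phi$ of (1). Replace $\Phi$ by $\Phi+e^{\Phi}|\phi|^2$. Then $H$ can be chosen so that the resulting nearest-neighbour Hamiltonian satisfies (a)–(c) for every $\beta>0$ and every $\rho$-perturbation, including those that depend on $\phi$.*

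Dimension two is optimal for classical confining $O(N)$ models. On $\mathbb Z$, the transfer operator of (1) is Hilbert–Schmidt with a strictly positive kernel. By Jentzsch's theorem its leading eigenvalue is simple and isolated, so $p(h)$ is analytic and even.

### The idea

The couplings $J_i$ must be unbounded, or the Mermin–Wagner argument would apply. Stationary networks of unbounded conductances on $\mathbb Z^2$ can be transient [10], which suggests that a sparse network of increasingly stiff bonds could carry order. The difficulty is to make a system with soft local rules build such a network in equilibrium.

Our labels assemble into nested rigid meshes, reminiscent of Robinson's tilings [11]. Breaking a mesh costs much more than the area it covers, so an energy bound makes breaks rare. Leaving a large mesh unattached to the next one costs much less than its area, which keeps the free and periodic pressures equal. The main step is to show that unattached meshes are nevertheless rare. We cut the meshes out together with their contents, rotate them to a common direction, and paste them into a new, larger mesh.

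The model is engineered, and its constants are very large.

## 2. The model

Constants $C$ depend only on $N$ and $\rho$. The integer $r_0$ is taken sufficiently large in terms of $N,\rho,\varepsilon$. Define

$$r_{k+1}=r_k^{20},\qquad \ell_0=1,\qquad \ell_{k+1}=r_k^2 .$$

Thus $\ell_k$ divides $r_k$. The mesh of level $k$ is

$$\Gamma_k=\{z\in\{1,\dots,\ell_{k+1}-1\}^2:\ \ell_k\mid z_1\ \text{ or }\ \ell_k\mid z_2\}.$$

It is connected, and $r_k\le|\Gamma_k|\le r_k^4\min(1,2/\ell_k)$. The labels are the pairs $(k,z)$ with $k\ge0$ and $z\in\Gamma_k$. We call $k$ the *level*. Fix a label $a_*$ of level $0$.

The *main plug* of $\Gamma_k$ is the pair $(z,e)=((1,\ell_k),-e_1)$. The *plugs* are its eight images under the symmetries of the square $[0,\ell_{k+1}]^2$. For each plug, $z+e$ lies on the boundary of that square.

Set $V_0=0$ and $P_0=r_0^5$, and

$$V_k=r_{k-1},\quad P_k=r_k^4\,r_{k-1}^{-1/5}\quad(k\ge1),\qquad\quad M_k=r_k^{15}\quad(k\ge0).$$

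A site $x$ with label $(k,z)$ makes the following *demands* on its neighbours.

* It makes a **stiff demand** for each unit vector $e$ with $z+e\in\Gamma_k$. The demand is *met* if $a_{x+e}=(k,z+e)$. It costs $M_k\Delta_{x,x+e}$ if met, and $4M_k$ otherwise.
* It makes a **plug demand** for each $e$ such that $(z,e)$ is a plug. The demand is *met* if $x+e$ has level $k+1$. It costs $P_k\Delta_{x,x+e}$ if met, and $4P_k$ otherwise.

Let $E_x\ge0$ be $V_k$ plus the cost of these demands, and put

$$H=\sum_xE_x,\qquad H_{\ge k}=\sum_xE_x\,\mathbf 1[\operatorname{level}(x)\ge k].$$

This $H$ has the form (1). It is confining because $|\Gamma_k|\le V_k^{80}$ for $k\ge1$. It is also invariant under lattice rotations and reflections, acting in the natural way on labels. A site of level at most $k$ has $E_x\le17M_k$.

## 3. Preliminaries

A *state* is a probability measure or a density matrix. Its entropy $\operatorname{Ent}$ is the von Neumann entropy in the quantum case. Classically, it is the entropy relative to counting measure on labels and the invariant probability measure on spins. The Gibbs state $\mu=\langle\cdot\rangle_L$ minimizes

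$$\mathcal F(\nu)=\nu(H+W)-\beta^{-1}\operatorname{Ent}(\nu).$$

In the quantum case, *conditioning* on information about the labels means performing the corresponding projective measurement. On average, this preserves the expectations of $H$, of $H_{\ge k}$, and of all spin observables.

### Frames

Suppose $L\ge\ell_{k+1}$. A site $x$ with label $(k,z)$ has *origin* $x-z$. A *$k$-frame* is a set $u+\Gamma_k$ such that $a_{u+z}=(k,z)$ for all $z\in\Gamma_k$. Its *core* is the full square $u+[r_k,r_k^2-r_k)^2$. Its *margin* is the rest of $u+[0,r_k^2)^2$, and has at most $4r_k^3$ sites.

Let $R_k$ be the number of sites of level at least $k$ that lie in no $k$-frame.

**Lemma 3.**

1. *Distinct $k$-frames have disjoint cores. Hence there are at most $(1+5/r_k)L^2/r_k^4$ of them.*
2. *The number of origins of level-$k$ sites that are not origins of frames is at most the number of unmet stiff demands of level $k$. Moreover, $R_k\le H/r_k$.*

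*Proof.* Suppose $x=u+z=u'+z'$ lies in two cores. Choose $t\in[0,\ell_k)^2$ so that $\ell_k$ divides both $z_1+t_1$ and $z'_2+t_2$. Then $z+t$ and $z'+t$ both lie in $\Gamma_k$, and both describe the label at $x+t$. Hence $z=z'$ and $u=u'$.

If $u$ is an origin but $u+\Gamma_k$ is not a frame, connectedness of $\Gamma_k$ gives a site with origin $u$ and an unmet stiff demand. That demand costs $4M_k$, while at most $r_k^4$ level-$k$ sites have origin $u$. Every site of level greater than $k$ has on-site energy at least $r_k$. These two facts give the bound on $R_k$. ∎

For any state $\tau$, put $d(x,y)=\tau(\Delta_{xy})^{1/2}$. Then

$$d(x_0,x_n)\le2\sum_{i=1}^nd(x_{i-1},x_i).\tag{2}$$

Classically this follows from Minkowski's inequality. In the quantum case, $d(x,y)=\|(1-T_{xy})\tau^{1/2}\|_2$, where $T_{xy}$ swaps the two spins. After erasing loops from the sequence, $T_{x_0x_n}$ is a product of the $T_{x_{i-1}x_i}$, each used at most twice. Telescoping gives (2).

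For a frame $F$, let $\Theta_F$ be the sum of $\Delta_{xy}$ over the bonds in $F$. The stiff demands of a $k$-frame cost $2M_k\Theta_F$. By (2) and Cauchy–Schwarz,

$$\Delta_{xy}\le4|F|\,\Theta_F\qquad(x,y\in F).\tag{3}$$

### A reference pattern

Call $L$ *$k$-admissible* if $\ell_{k+2}\mid L$ or $L\ge\ell_{k+2}^2$. This implies $j$-admissibility for all $j\le k$.

For such $L$, identify the torus with $[0,L)^2$. Let $Q=[0,L')^2$, where $L'=\ell_{k+2}\lfloor L/\ell_{k+2}\rfloor$. At most $2L^2/\ell_{k+2}$ sites lie outside $Q$. The points of $Q\cap\ell_{k+1}\mathbb Z^2$ are called *slots*. Given a set of used slots, define the disjoint sets

$$X=\bigcup_{\text{used slots }v}(v+\Gamma_k),\qquad Y=\bigcup_{v\in Q\cap\ell_{k+2}\mathbb Z^2}(v+\Gamma_{k+1}).$$

They satisfy $|X|\le2L^2/\ell_k$ and $|Y|\le2L^2/r_k^2$.

To *reset* a set $D\supset X\cup Y$ is to put it in the following product state. The labels make $X$ and $Y$ into the displayed frames, and equal $a_*$ on the rest of $D$. Quantum spins are polarized along $\mathbf n$. Classical spins are uniform on the ball of radius $1/M_{k+1}$ about $\mathbf n$ in $\mathbb S$.

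For $\delta\le1$, the orbit $\mathbb S$ has a $\delta$-net of size at most $(3/\delta)^N$. By invariance, its $\delta$-balls have measure at least $(\delta/3)^N$. The reset state therefore has entropy at least $-C|D|\log r_k$. Whatever the state outside $D$, its energy satisfies

$$\Big\langle\sum_{x\in X\cup Y}E_x\Big\rangle\le V_k|X|+CL^2r_k^{-1/5}.\tag{4}$$

Indeed, the contributions besides $V_k|X|$ are as follows.

* The on-site energy of $Y$ is at most $2L^2/r_k$.
* The plugs of $Y$ cost at most $32P_{k+1}L^2/r_{k+1}^4=32L^2r_k^{-1/5}$.
* A fraction at most $4r_k^{-38}$ of the slots $v$ have a square $v+[0,\ell_{k+1}]^2$ touching a line of the $\ell_{k+2}$-grid. The plugs of each such frame cost at most $32r_k^5$.
* Every other demand is met within $X\cup Y$ and costs at most $4/M_{k+1}$.

**Lemma 4.** *If $L$ is $0$-admissible, then $\mu(H)\le CL^2\log r_0$.*

*Proof.* Reset the whole torus with $k=0$, using all slots. At most $4L^2/\ell_2$ sites lie outside $X\cup Y$, and each has energy at most $17M_0$. By (4) and minimality, $\mathcal F(\mu)\le CL^2\log r_0$. On the other hand, the Gibbs inequality gives

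$$\operatorname{Ent}(\mu)\le\tfrac12\mu(H)+L^2\log\Big(2\sum_ae^{-V(a)/2}\Big)\le\tfrac12\mu(H)+CL^2\log r_0 .$$

Combine these bounds, using $\beta\ge1$ and $\|W\|\le\rho L^2$. ∎

### Revealing the high levels

**Lemma 5.** *Let $\nu$ be a state on the torus, or on the free box, with $\nu(H)\le AL^2$ and $A\ge1$. Let $k\ge1$ and $s=r_{k-1}$. Let $\xi$ record the positions and labels of the sites of level at least $k$, and let $\nu_\xi$ be the conditioned state. Then*

$$\mathbb E\,\mathcal F(\nu_\xi)\le\mathcal F(\nu)+CAL^2s^{-1/2}.$$

*Proof.* Put $\lambda=100(\log s)/s$. For $j\ge k$ we have $|\Gamma_j|e^{-\lambda V_j}\le V_j^{-20}$. The Gibbs inequality bounds the Shannon entropy of $\xi$ by

$$\operatorname{Ent}(\xi)\le\lambda AL^2+L^2\log\Big(1+\sum_{j\ge k}V_j^{-20}\Big)\le CAL^2s^{-1/2}.$$

Also $\operatorname{Ent}(\nu)\le\operatorname{Ent}(\xi)+\mathbb E\operatorname{Ent}(\nu_\xi)$. In the quantum case this holds because a non-selective projective measurement does not decrease entropy.

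It remains to bound the effect of the quantum measurement on $W$. Let $\chi_x$ be the projection onto all sites in the support of $w_x$ having level less than $k$. The measurement preserves the means of $\chi_x$ and $\chi_xw_x\chi_x$. In any state $\tau$,

$$|\tau(w_x-\chi_xw_x\chi_x)|\le2\rho\,\tau(1-\chi_x)^{1/2}.$$

Since $\sum_x\nu(1-\chi_x)\le CAL^2/s$, Cauchy–Schwarz bounds the change in the mean of $W$ by $CL^2(A/s)^{1/2}$. ∎

## 4. The rearrangement estimate

If $k$-frames filled the torus and were all unattached, their plugs would cost about $r_{k-1}^{-1/5}$ per site. The equilibrium cost is much smaller.

**Proposition 6.** *If $k\ge1$ and $L$ is $k$-admissible, then $\mu(H_{\ge k})\le L^2r_{k-1}^{-2/5}$.*

*Proof.* Write $s=r_{k-1}$ and $r=r_k=s^{20}$. Condition on the variable $\xi$ of Lemma 5. It determines the $k$-frames and $R_k$. Put $\Lambda=L^2+\mu_\xi(H)$, so that $R_k\le\Lambda/r$.

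For each $\xi$ we construct a random state $\nu$ such that

$$\mathbb E\,\mathcal F(\nu)\le\mathcal F(\mu_\xi)-\mu_\xi(H_{\ge k})+C\Lambda/s.\tag{5}$$

This suffices. We have $\mathcal F(\nu)\ge\mathcal F(\mu)$, so averaging over $\xi$ and applying Lemmas 4 and 5 gives

$$\mu(H_{\ge k})\le CL^2s^{-1/2}\log s\le L^2s^{-2/5}.$$

**Step 1: a permutation of the sites.** All choices in this step depend only on $\xi$.

Assign as many $k$-frames as possible to distinct slots, and call these frames *selected*. By Lemma 3, at most $6L^2/r^5$ frames are not selected. The used slots define $X$.

If the frame with origin $u$ is assigned to $v$, let $\pi$ translate its core by $v-u$. The source cores are disjoint by Lemma 3, and the target cores are disjoint by construction.

Divide $Q$ into $r\times r$ tiles. Each target core is a union of tiles. Match as many tiles that avoid the source cores as possible with tiles that avoid the target cores, and let $\pi$ translate them accordingly. Call the translated cores and tiles *pieces*.

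At most $5L^2/r$ sites remain unmatched. If the target tiles run out, only $L^2-|Q|$ sites remain. If the source tiles run out, every remaining source site lies outside $Q$ or in the margin of a selected frame. Extend $\pi$ arbitrarily to a permutation of the torus.

Let $X^\circ$ be the part of $X$ inside the target cores, and put

$$D=X\cup Y\cup\pi(\{x:\operatorname{level}(x)\ge k\}).$$

The part of a selected frame inside its own core is mapped into $X^\circ$, with the labels that the reference pattern prescribes there. Every other site of level at least $k$ is counted by $R_k$, belongs to an unselected frame, or lies in the margin of a selected frame. Hence

$$|D\setminus X^\circ|\le C\Lambda/r,\qquad |D|\le C\Lambda/s^2.\tag{6}$$

Call a target site $y$ *clean* if $y+[-\rho,\rho]^2$ lies within one piece and avoids $D\setminus X^\circ$. Pieces are squares of side at least $r$. Therefore at most $C\Lambda/r$ sites are not clean.

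**Step 2: measure, rotate, move and reset.** For each selected frame $F$ we obtain a rotation $g_F\in G$.

*Classically*, round the spin at its main plug to a point $\Omega$ of a fixed $(1/r)$-net of $\mathbb S$, of size at most $(3r)^N$. Choose $g_F$ with $g_F\Omega=\mathbf n$. Condition on these net points and on all labels in $\pi^{-1}D$.

*In the quantum case*, we use the coherent-state measurement familiar from quantum de Finetti theorems [12]. Let $m=|F|$, and let $\Pi$ project onto the symmetric subspace of the spins of $F$. With $d\Omega$ the uniform probability measure on $S^2$, put

$$\mathcal M(d\Omega)=(m+1)\,(|\Omega\rangle\langle\Omega|)^{\otimes m}\,d\Omega .$$

The standard coherent-state identities [13] are

$$\int\mathcal M(d\Omega)=\Pi,\qquad\int\Omega\,\mathcal M(d\Omega)=\frac m{m+2}\,\Pi S_y\Pi\quad(y\in F).\tag{7}$$

Measure $\mathcal M$, with $1-\Pi$ as a failure outcome. On outcome $\Omega$, choose $g_F$ rotating $\Omega$ to $\mathbf n$. On failure, take $g_F=1$.

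In both cases, now discard the sites of $\pi^{-1}D$. Apply $g_F$ to all remaining spins in the core of $F$, move the remaining sites by $\pi$, and reset $D$. This defines $\nu$.

**Step 3: entropy.** Classically, the conditioning has at most $r^{C|D|}$ outcomes, since $\xi$ already fixes all labels of level at least $k$. Discarding spins cannot lower the entropy, because their reference measure is a probability measure.

In the quantum case, given $\xi$, the discarded system has dimension at most $r^{C|D|}$, and it contains all the measured spins. By monotonicity of conditional entropy, a consequence of strong subadditivity [14], the mean entropy of the retained system given the outcome is at least $\operatorname{Ent}(\mu_\xi)$ minus the entropy of the discarded system.

Rotations and permutations preserve entropy. Including the reset and using (6), we obtain in both cases

$$\mathbb E\operatorname{Ent}(\nu)\ge\operatorname{Ent}(\mu_\xi)-C|D|\log r\ge\operatorname{Ent}(\mu_\xi)-C\Lambda/s.\tag{8}$$

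**Step 4: the perturbation.** Suppose that $y$ is clean and $y+[-\rho,\rho]^2$ avoids $D$. Then the contents of this box have only been translated and rigidly rotated. By invariance, $\mathbb E\,\nu(w_y)=\mu_\xi(w_{\pi^{-1}y})$. There are at most $C\Lambda/s^2$ other sites, so

$$\mathbb E\,\nu(W)\le\mu_\xi(W)+C\Lambda/s^2.\tag{9}$$

**Step 5: the energy $H$.** By (4), the sites of $X\cup Y$ contribute at most $CL^2/s$. All other sites now have level less than $k$. Those among them that are not clean contribute at most $17s^{15}\cdot C\Lambda/r\le C\Lambda/s$.

Consider a clean site $\pi x\notin X$. Its label and those of its neighbours are unchanged. Each of its demands therefore keeps its mean cost, except for a plug demand of level $k-1$ pointing into $X^\circ$. Such a demand comes from a bond $xy$ with $y$ in a selected frame $F$.

Put $q_F=r^8\mu_\xi(\Theta_F)$. We claim that the mean cost of this demand changes by at most

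$$CP_{k-1}\big(r^{-1}+\sqrt{q_F}\big).\tag{10}$$

*Classical case.* Let $p$ be the site of the main plug of $F$. The new spin at $\pi y$ differs from $g_FS_y$ by at most $2/r+\Delta_{py}^{1/2}$. Now (3) gives (10).

*Quantum case.* On the subspace where $F$ has total spin $j/2$, the sum of $\Delta_{xy}$ over unordered pairs in $F$ equals $\frac12[m(m+2)-j(j+2)]$. This is at least $2m$ when $j<m$. By (3), $1-\Pi\le m^2\Theta_F$, and hence $\mu_\xi(1-\Pi)\le q_F$.

Let $\chi$ project onto the labels at $x$ that make the demand, and put $O=\chi\,S_x\cdot S_y$. The cost is $P_{k-1}(\chi-O)$. The operation preserves the mean of $\chi$. By (7), it replaces $\mu_\xi(O)$ by $\frac m{m+2}\mu_\xi(\Pi O\Pi)$, plus a failure term of size at most $\mu_\xi(1-\Pi)$. Finally, $m\ge r$ and

$$|\mu_\xi(O-\Pi O\Pi)|\le6\,\mu_\xi(1-\Pi)^{1/2}.$$

This proves (10).

We now sum (10). Each frame receives at most $4r^4$ demands, at most $L^2/r^4$ frames are selected, and $\sum_Fq_F\le\mu_\xi(H)/r^7$. Using $\sqrt q\le r^{-1}+rq$ and $P_{k-1}\le s^{15}$, the total is at most

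$$Cs^{15}\sum_F(r^3+r^5q_F)\le Cs^{15}\Lambda/r\le C\Lambda/s.$$

The original energies of these clean sites sum to at most $H-H_{\ge k}$. Therefore

$$\mathbb E\,\nu(H)\le\mu_\xi(H-H_{\ge k})+C\Lambda/s.$$

Together with (8), (9) and $\beta\ge1$, this proves (5). ∎

## 5. Long-range order: proof of Theorem 1(a)

Let $K\ge1$, and let $L$ be $(K-1)$-admissible. Condition on the entire label configuration $a$, and put $d(x,y)=\mu_a(\Delta_{xy})^{1/2}$. Set

$$\delta_0=r_0^{-1/20},\qquad\delta_k=r_{k-1}^{-1/20}\quad(k\ge1).$$

For a frame $F$, let $p$ be the site of its main plug and let $p'=p-e_1$. Call a $k$-frame with $k\le K$ *sound* if both of the following hold:

1. $d(p,y)\le\delta_k$ for all $y\in F$.
2. If $k<K$, then $p'$ lies in a $(k+1)$-frame and $d(p,p')\le\delta_k$.

By (3), a frame violating the first condition has conditional mean energy at least $M_k\delta_k^2/(4r_k^4)\ge r_k^{10}$. If a frame violates the second, then either $p'$ is counted by $R_{k+1}$, or its main plug has conditional mean cost at least $P_k\delta_k^2$. The expected number of unsound $k$-frames is thus at most

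$$\frac{2\mu(H)}{r_k^{10}}+\mathbf 1[k<K]\,\frac{\mu(H_{\ge k})}{P_k\delta_k^2}\le\frac{2\delta_k^2L^2}{r_k^4}.\tag{11}$$

Here we used Lemma 4, together with Proposition 6 when $1\le k<K$.

Let $F_0(x)$ be the $0$-frame containing $x$, if there is one. If $F_k(x)$ is sound and $k<K$, let $F_{k+1}(x)$ be the frame containing its site $p'$. Call $x$ *good* if $F_K(x)$ exists and is sound.

The sup-norm distance from $x$ to $F_k(x)$ is at most $\ell_1+\dots+\ell_k\le r_k$. So a given $k$-frame equals $F_k(x)$ for at most $2r_k^4$ sites $x$. By translation invariance and (11),

$$\mu(x\text{ is not good})\le\frac{\mu(R_0)}{L^2}+4\sum_k\delta_k^2\le C\delta_0^2 .$$

If $x$ and $y$ are good and $F_K(x)=F_K(y)$, apply (2) along the two chains of plugs. This gives $d(x,y)\le8\sum_k\delta_k\le C\delta_0$.

Suppose instead that $x$ and $y$ are good, $|x-y|_\infty\le r_K$, and $F_K(x)\ne F_K(y)$. Then $x$ is within distance $2r_K$ of both frames, and by Lemma 3 it lies outside the core of one of them. For each frame, at most $Cr_K^3$ sites lie within that distance and outside its core. So this event has probability at most $C/r_K$. If $L=\ell_{K+1}$, there is at most one $K$-frame, so the frames cannot differ for any pair $x,y$.

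We conclude that

$$\mu(\Delta_{xy})\le Cr_0^{-1/10}\le\varepsilon$$

whenever $|x-y|_\infty\le r_K$, and for all $x,y$ when $L=\ell_{K+1}$. For fixed $K$, every sufficiently large $L$ is $(K-1)$-admissible. This proves (a). ∎

## 6. The pressure: proof of Theorem 1(b)

Free boundary conditions omit the demands and the terms $w_x$ that leave the box. In this section $\mathcal F$ includes the field term, which does not affect Lemma 5. Constants $C'$ may also depend on $\beta$, $h$ and $r_0$.

**Existence.** Cut the system into $b\times b$ blocks and at most $2bL$ single sites. Demands are nonnegative and the $w_x$ are bounded. So, for either boundary condition,

$$\log Z_L(h)\le\lfloor L/b\rfloor^2\log Z_b^{\rm free}(h)+C'(L^2/b+bL).\tag{12}$$

Let $L\to\infty$ and then $b\to\infty$. This shows that the free pressure exists and bounds the periodic upper limit. It is finite, as one sees from the trial state with all labels $a_*$ and uniformly random spins.

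**Equality of the two pressures.** Let $\nu$ be the free Gibbs state. The same trial state and the argument of Lemma 4 give $\nu(H)\le C'L^2$.

Fix $k\ge1$ and condition on the sites of level greater than $k$. By Lemma 5, this raises the mean free energy by at most $C'L^2r_k^{-1/2}$. Change the labels of these sites to $a_*$, and regard the result as a state on the torus. This second operation does not change the entropy. Its mean energy cost has three parts.

* On average at most $C'L^2/r_k$ labels change. Their demands and the affected terms of $W$ cost at most $C'$ per site.
* Closing the boundary costs at most $C'M_kL$.
* Among the other demands, only plugs of level $k$ can become more expensive. By Lemma 3, the mean number of level-$k$ origins is at most $2L^2/r_k^4+C'L^2/M_k+4L$. Each origin accounts for a cost of at most $32P_k$.

The variational principle on the torus now gives

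$$\liminf_{L\to\infty}L^{-2}\log Z_L^{\rm per}(h)\ge p^{\rm free}(h)-C'r_{k-1}^{-1/5}.$$

Letting $k\to\infty$ proves equality.

**The cusp.** For a $b\times b$ block $B$, put $S_B=\sum_{x\in B}S_x$ and define an observable $j_B$ as follows.

* Classically, $j_B=\max_{\Omega\in\mathbb S}\Omega\cdot S_B$. Thus $j_B\ge S_x\cdot S_B$ for any $x\in B$.
* In the quantum case, $j_B\in[0,b^2]$ is defined by $S_B\cdot S_B=j_B(j_B+2)$.

In both cases, (a) gives $\liminf_L\mu(j_B)\ge(1-\varepsilon)b^2-2$.

For $h\ge0$, the free partition function of $H+W-hj_B$ on $B$ is at most $C'b^{C}Z_b^{\rm free}(h)$. Classically, replace the maximum by one over a $b^{-2}$-net, bound its exponential by a sum, and use $G$-invariance. In the quantum case, decompose the eigenspaces of $H+W$ into spin multiplets. Each multiplet has dimension at most $b^2+1$ and contains a vector with $\mathbf n\cdot S_B=j_B$.

Use the zero-field state $\mu$ as a trial state for $H+W-h\sum_Bj_B$, and then cut into blocks as in (12). This gives

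$$\log Z_L^{\rm per}(0)+\beta h\sum_B\mu(j_B)\le\lfloor L/b\rfloor^2\log\big(C'b^CZ_b^{\rm free}(h)\big)+C'(L^2/b+bL).$$

Divide by $L^2$, let $L\to\infty$, and then let $b\to\infty$. We obtain $p(0)+(1-\varepsilon)\beta h\le p(h)$. ∎

## 7. Gibbs states and arbitrary temperatures

**Proof of Theorem 1(c).** The energy bound is Lemma 4. It implies tightness, because $V$ has finite sublevel sets.

In the classical case, take a weak subsequential limit $\mu_\infty$ of the torus states. It is translation invariant, and has finite energy density by Fatou's lemma. The finite-volume Gibbs kernels are continuous in the boundary condition, by dominated convergence with a dominating function proportional to $e^{-\beta\sum V(a_x)}$. Hence $\mu_\infty$ is a DLR state.

Almost every ergodic component $\nu$ of $\mu_\infty$ is a translation-invariant DLR state [15, Chapter 14], and has finite energy density. By the mean ergodic theorem and (a), the average of $|\nu(S_0)|^2$ over the components is at least $1-\varepsilon$. Choose such a component with $|\nu(S_0)|^2\ge1-\varepsilon$.

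Since $\nu(S_0)$ lies in the convex hull of $\mathbb S$, some $\Omega\in\mathbb S$ satisfies $\Omega\cdot\nu(S_0)\ge1-\varepsilon$. Rotating $\Omega$ to $\mathbf n$ gives the required state. ∎

**Proof of Theorem 2.** We use the entropic-order mechanism of Han, Huang, Komargodski, Lucas and Popov [16].

First, the classical proof of Theorem 1 allows $W$ to depend on additional $G$-invariant site variables $\psi_x$ that have a product probability reference measure and do not appear in $H$. One moves these variables with $\pi$ and redraws them from their reference measure when resetting. Every estimate is unchanged, with constants independent of that measure.

Take $H$ from Theorem 1 with parameter $\rho+1$. For each term $\Phi$, substitute $\psi=e^{\Phi/2}\phi$. Since $\phi\in\mathbb R^2$, we have $d\phi=e^{-\Phi}d\psi$, and the Boltzmann weight becomes

$$\exp\Big[-(\beta+1)\Big(H+\frac{\beta}{\beta+1}W\Big)\Big]\prod e^{-\beta|\psi|^2}d\psi .$$

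In the new variables, $\frac\beta{\beta+1}W$ is a $(\rho+1)$-perturbation, and the effective inverse temperature is $\beta+1\ge1$. The field $h$ becomes $\beta h/(\beta+1)$. Normalizing the Gaussians shifts the pressure by a constant. With free boundary conditions, omitted bond terms are read as $\Phi=0$, which affects only $O(L)$ bounded terms of $W$. Thus (a) and (b) hold for every $\beta>0$.

Because the $w_x$ are bounded and local, the conditional law of each $\psi$ has bounded density with respect to its Gaussian. So $e^\Phi|\phi|^2=|\psi|^2$ has bounded mean, which gives tightness and finite energy density. The proof of (c) now applies in the original variables, with dominating function $e^{-\beta\sum V(a_x)-\beta\sum|\phi|^2}$. ∎
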